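\documentclass[12pt,draftclsnofoot,onecolumn,journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\NT}{N_{\rm T}}
\newcommand{\Csc}{C_{\rm sc}}
\newcommand{\nS}{\bar{n}_{\rm S}}
\newcommand{\nB}{\bar{n}_{\rm B}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Fundamental limits of semiclassical receivers over bosonic channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much information laser light can carry over the lossy thermal noise bosonic channel when the receiver is \emph{semiclassical}, that is, built from passive linear optics, laser local oscillators, photon counters, and electro-optic feedback. The receiver may process a whole codeword jointly, with unlimited ancillary modes, optical storage, and adaptivity. We prove that no such receiver attains the Holevo capacity: at every positive signal power and every noise level, it falls short by a positive number of bits per mode. For the pure-loss channel with $N\to0$ received photons per mode, we also show that the semiclassical capacity is $N\log\frac1N-N\log\log\frac1N+\mathcal{O}(N)$, which direct detection already achieves. This proves a conjecture of Chung, Guha, and Zheng. Finally, we show that covert communication is an exception: an interferometer followed by photon counters attains the quantum-optimal constant in the square root law.
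\end{abstract}

\section{Introduction}
The rate of reliable communication over an optical channel is limited by its Holevo capacity. If the receiver collects $N$ signal photons and $\NT$ thermal photons per mode, this capacity is \cite{GGCH}
\begin{align}
\label{eq:chi}\chi=g(N+\NT)-g(\NT),\qquad g(x)=(1+x)\log(1+x)-x\log x,
\end{align}
in nats per mode. Ordinary laser light suffices at the transmitter. The corresponding capacity problem has recently been solved for all Gaussian channels \cite{ALG,GA}. These coding theorems use a joint quantum measurement on the received codeword, and they do not say what hardware it requires. The known explicit constructions use operations such as non-destructive vacuum tests \cite{WGTL}, which are far beyond a standard optical receiver.

A natural set of components consists of beamsplitters, phase shifters, delay lines, lasers, photon counters, and classical feedback. We call a receiver built from them \emph{semiclassical}, since shot noise theory describes its response to laser light exactly. Such receivers can be remarkably good. Dolinar's receiver discriminates two coherent states with the least error probability that quantum mechanics allows \cite{Dolinar}. Guha's Hadamard receiver \cite{Guha} extracts more information from binary phase shift keying than any symbol-by-symbol measurement does at low power. It is thus a basic question whether some semiclassical receiver reaches \eqref{eq:chi}. Bullock, Gagatsos, Guha, and Bash \cite{BGGB} single out receiver design for displaced thermal states as an open problem, and anticipate a divide between these components and fully quantum ones.

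Several results point to such a divide. Gaussian receivers, which do not count photons, cannot improve on homodyne and heterodyne detection \cite{TG}. Semiclassical receivers miss the minimum error probability for three coherent states \cite{NKU}, but this does not limit the rates of long codes. Rosati, Mari, and Giovannetti \cite{RMG} bounded the rate of adaptive interferometers with destructive single-mode measurements by that of a single-mode decoder. Their bound does not cover a receiver that repeatedly taps a little light from non-orthogonal combinations of the modes. The closest work is by Chung, Guha, and Zheng \cite{CGZ}. They showed that a restricted class of feedback receivers matches direct detection up to $\mathcal{O}(1)$ nats per photon at low power, and conjectured the same for the general semiclassical receiver. To our knowledge, it has remained open whether the general receiver falls short of \eqref{eq:chi} at any power.

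Let $\Csc$ be the capacity with coherent state codewords and arbitrary semiclassical receivers. Our main result is that
\begin{align}
\label{eq:gap}\Csc<\chi\qquad\text{for all }N>0\text{ and }\NT\geq0.
\end{align}
We then find the size of the gap for the pure-loss channel ($\NT=0$) at low power:
\begin{align}
\label{eq:low}\Csc=N\log\frac1N-N\log\log\frac1N+\mathcal{O}(N).
\end{align}
This is the conjecture of \cite{CGZ}. Since $\chi=N\log\frac1N+N+\mathcal{O}(N^2)$ for this channel, the loss per photon grows without bound as $N\to0$. Lastly, we consider covert communication, where $\NT>0$ is fixed and the power vanishes as the blocklength grows. Here the divide closes: we attain the covert capacity of \cite{BGGB,GBB} with a receiver that needs neither feedback nor a local oscillator.

A converse must use some property that separates semiclassical receivers from all quantum measurements. The one we use is that every click multiplies the likelihood of the received field by the squared modulus of an affine function of that field. Complex interpolation then gives the Holevo bound with a remainder. The remainder is small only if almost all the light that the receiver examines is either nearly dark or very bright. A second argument shows that such light carries little information.

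The rest of the paper proceeds as follows. Section \ref{sec:pre} defines the channel and the receivers. Section \ref{sec:gap} proves \eqref{eq:gap}, and Section \ref{sec:low} proves \eqref{eq:low}. Section \ref{sec:covert} treats covert communication.

\section{Prerequisites}
\label{sec:pre}
\subsection{Channel model}
Alice's modes reach Bob through a beamsplitter of transmissivity $\eta$, whose other port carries a thermal state with mean photon number $\nB$. Alice encodes one of $M$ equally likely messages in an $n$-mode coherent state, using at most $\nS$ photons per mode on average. Her choice may be random, and may depend on a secret $S$ that she shares with Bob and that is independent of the message. We include Bob's private randomness in $S$.

Set $N=\eta\nS$ and $\NT=(1-\eta)\nB$, and let $\alpha\in\mathbb{C}^n$ be Alice's amplitude vector multiplied by $\sqrt\eta$. Bob receives a displaced thermal state. Equivalently, he receives the coherent state with amplitude $\alpha+\nu$, where
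\begin{align}
\E|\alpha|^2\leq nN,\qquad \nu\sim\CN(0,\NT I),
\end{align}
and $\nu$ is independent of the message and of $(\alpha,S)$. Here $\CN$ is the circularly-symmetric complex Gaussian law and $|\cdot|$ is the Euclidean norm. Logarithms are natural.

\subsection{Receiver model and reliability}
Bob may store all $n$ modes, add ancillary modes in coherent states, apply passive linear optics, and count the photons in any mode. He may repeat these steps, choosing each one from the earlier counts. Given the received amplitude $a=\alpha+\nu$ and the counts, the light remains in a product of coherent states. The $k$th detected mode has amplitude $v_k^\dagger a+\beta_k$, where $v_k\in\mathbb{C}^n$ and $\beta_k\in\mathbb{C}$ depend on the earlier counts. Its count is Poisson with mean $|v_k^\dagger a+\beta_k|^2$. Passivity gives $\sum_kv_kv_k^\dagger\leq I$ along every sequence of outcomes.

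A Poisson count is the number of clicks of a Poisson process in a unit time interval. All these receivers, as well as those with continuous feedback, are therefore covered by the following definition.

\begin{definition}
A semiclassical receiver consists of a finite time $T$ and controls $v_t\in\mathbb{C}^n$, $\beta_t\in\mathbb{C}$ for $0\leq t\leq T$. The controls are predictable functions of $S$ and the past clicks, are bounded for each value of $S$, and satisfy $\int_0^Tv_tv_t^\dagger\dif t\leq I$ for every click record. The record $R$ is a counting process with intensity
\begin{align}
\label{eq:lambda}\lambda_t=\left|v_t^\dagger(\alpha+\nu)+\beta_t\right|^2.
\end{align}
\end{definition}

Our bounds depend neither on $T$ nor on the size of the controls. They therefore pass to limits of such receivers, including homodyne and heterodyne detection and networks with unboundedly many stages.

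The capacity $\Csc$ is the supremum of rates $\frac1n\log M$ at which Bob can decode from $(S,R)$ with error probability $P_{\rm e}\to0$ as $n\to\infty$. Fano's inequality gives
\begin{align}
\label{eq:fano}(1-P_{\rm e})\log M\leq I(\alpha;R|S)+\log2,
\end{align}
so it suffices to bound $I(\alpha;R|S)$. Counting any leftover light can only increase this quantity. Hence we assume that
\begin{align}
\label{eq:frame}\int v_tv_t^\dagger\dif t=I,\qquad\text{and thus}\qquad\int|v_t|^2\dif t=n.
\end{align}
Time integrals run over $[0,T]$, and we often omit the subscript $t$.

\subsection{Bounding information by predicting clicks}
For $x,\hat x\geq0$, let $d(x\|\hat x)=x\log(x/\hat x)-x+\hat x\geq0$, with the usual conventions at zero. We use two standard facts \cite[Ch.~VI]{Bremaud}. First, a record with clicks at times $t_j$ has likelihood proportional to $e^{-\int\lambda\dif t}\prod_j\lambda_{t_j}$. Second, if two counting processes have predictable intensities $\lambda$ and $\hat\lambda$ with bounded integrals, then the relative entropy of their laws is $\E\int d(\lambda\|\hat\lambda)\dif t$, with the expectation taken under the first law.

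The next lemma is a version of the usual redundancy bound for mixtures (cf.~\cite{HO}). It lets us predict the clicks using side information $U$, provided that we pay for $U$.

\begin{lemma}
\label{lem:genie}
Let $U$ be conditionally independent of $R$ given $(\alpha,\nu,S)$, and let $\mu$ be any probability law for $U$. Let $\hat\lambda_t\geq0$ be a predictable function of $U$, $S$, and the past clicks, whose integral is bounded for each $(U,S)$. Then
\begin{align}
\label{eq:genie}I(\alpha;R|S)\leq\E D(P_{U|\alpha,S}\|\mu)+\E\int d(\lambda\|\hat\lambda)\dif t.
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $Q_{R|U,S}$ be the law of the counting process with intensity $\hat\lambda$, and let $Q_{R|S}$ be its average over $U\sim\mu$. By data processing and the chain rule,
\begin{align*}
I(\alpha;R|S)\leq\E D(P_{R|\alpha,S}\|Q_{R|S})\leq\E D(P_{U|\alpha,S}\|\mu)+\E D(P_{R|U,\alpha,S}\|Q_{R|U,S}).
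\end{align*}
By convexity, the last term is at most $\E D(P_{R|\alpha,\nu,S}\|Q_{R|U,S})$, which is the last term of \eqref{eq:genie}.
\end{IEEEproof}

We also need a bound on the prediction cost that is uniform in the strength of the local oscillator. Write $\log_+x=\max(\log x,0)$.

\begin{lemma}
\label{lem:elem}
Let $y,b\in\mathbb{C}$, $\epsilon\geq0$, and $\hat x=|b|^2+\epsilon>0$. Then
\begin{align}
d\left(|y+b|^2\,\middle\|\,\hat x\right)\leq|y|^2\log_+\frac{|y|^2}{\hat x}+18|y|^2+2\epsilon.
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $x=|y+b|^2$. If $|y|^2\leq\hat x$, then $|x-\hat x|\leq3|y|\sqrt{\hat x}+\epsilon$. Hence $d(x\|\hat x)\leq(x-\hat x)^2/\hat x\leq18|y|^2+2\epsilon$. Otherwise $u=|y|/\sqrt{\hat x}>1$, and $x\leq|y|^2(1+3/u)\leq4|y|^2$. Since $\log(4u^2)/u\leq4/e$,
\begin{align*}
d(x\|\hat x)\leq|y|^2(1+3/u)\log(4u^2)+|y|^2\leq|y|^2\log u^2+7|y|^2.
\end{align*}
\end{IEEEproof}

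\section{Semiclassical receivers do not attain the Holevo capacity}
\label{sec:gap}
When $v_t\neq0$, define the amplitudes of the signal, the noise, and the local oscillator in the mode being tapped:
\begin{align}
y_t=\frac{v_t^\dagger\alpha}{|v_t|},\qquad w_t=\frac{v_t^\dagger\nu}{|v_t|},\qquad b_t=\frac{\beta_t}{|v_t|}.
\end{align}
Then $\lambda=|v|^2|y+w+b|^2$. Times with $v_t=0$ contribute nothing in this section. For a process $X_t$, write
\begin{align}
\langle X\rangle=\frac1n\E\int|v_t|^2X_t\dif t.
\end{align}
By \eqref{eq:frame}, and because $\nu$ is centered and independent of $\alpha$,
\begin{align}
\label{eq:moments}\langle1\rangle=1,\qquad\langle|y|^2\rangle\leq N,\qquad\langle|w|^2\rangle=\NT,\qquad\langle y\bar w\rangle=\tfrac1n\E[\nu^\dagger\alpha]=0.
\end{align}
These relations hold however the receiver adapts. We prove three lemmas and then the theorem.

\subsection{An interpolation inequality}
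Define
\begin{align}
\omega^0(\theta)=\frac{\pi}{2(\cosh\pi\theta-1)},\qquad\omega^1(\theta)=\frac{\pi}{2(\cosh\pi\theta+1)}.
\end{align}
The function $\omega^1$ is a probability density on $\mathbb{R}$. It appears, through the same interpolation theorem that we use, in multivariate trace inequalities and universal recovery maps \cite{SBT,JRSWW}. We borrow that idea and apply it to a single click intensity.

\begin{lemma}
\label{lem:interp}
Fix $k_1<0<k_2$. There are constants $c>0$ and $m_{12}\in\mathbb{R}$ with the following property. For $y,w,b\in\mathbb{C}$, let $F(z)=ye^{k_1z/2}+we^{k_2z/2}+b$ and $x=|F(0)|^2$. Then
\begin{align}
\label{eq:interp}\int_{\mathbb{R}}\omega^1(\theta)\,d\left(x\,\middle\|\,|F(1+i\theta)|^2\right)\dif\theta\leq m_1|y|^2+m_2|w|^2+2m_{12}\re(y\bar w)-\sigma(y,w,b),
\end{align}
where $m_j=e^{k_j}-1-k_j$, $\sigma(0,0,0)=0$, and otherwise
\begin{align}
\label{eq:sigma}\sigma(y,w,b)=c\,\frac{|y|^2|w|^2+|b|^2(|y|-|w|)^2}{(|y|+|w|+|b|)^2}.
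\end{align}
\end{lemma}
\begin{IEEEproof}
The function $F$ is bounded and holomorphic on the strip $0\leq\re z\leq1$. Hirschman's inequality \cite{Hirschman} states that, for $0<s<1$,
\begin{align}
\label{eq:hirsch}\log|F(s)|\leq\int_{\mathbb{R}}\left[\omega^0_s(\theta)\log|F(i\theta)|+\omega^1_s(\theta)\log|F(1+i\theta)|\right]\dif\theta,
\end{align}
where
\begin{align*}
\omega_s^0(\theta)=\frac{\sin\pi s}{2(\cosh\pi\theta-\cos\pi s)},\qquad\omega_s^1(\theta)=\frac{\sin\pi s}{2(\cosh\pi\theta+\cos\pi s)}.
\end{align*}
These kernels have Fourier transforms $\sinh((1-s)u)/\sinh u$ and $\sinh(su)/\sinh u$, respectively. In particular, their total mass is one.

Write $x_\theta=|F(i\theta)|^2$ and $\hat x_\theta=|F(1+i\theta)|^2$. Expanding the definition of $d$ and using \eqref{eq:hirsch} gives
\begin{align}
\label{eq:hirsch2}\int\left[\omega_s^0d(x\|x_\theta)+\omega_s^1d(x\|\hat x_\theta)\right]\dif\theta\leq\int\left[\omega_s^0x_\theta+\omega_s^1\hat x_\theta\right]\dif\theta-x-x\log\frac{|F(s)|^2}{x}.
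\end{align}
If $x=0$, this holds with equality and the last term is absent.

Divide \eqref{eq:hirsch2} by $s$ and let $s\to0$. On the left, $\omega_s^j/s\to\omega^j$ and Fatou's lemma applies. On the right, put $(c_1,c_2,c_3)=(y,w,b)$, $k_3=0$, and $u_{jl}=(k_j-k_l)/2$. The last term of \eqref{eq:hirsch2} contributes $-\frac{\dif}{\dif s}|F(s)|^2$ at $s=0$, which vanishes if $x=0$. The Fourier transforms then yield
\begin{align}
\label{eq:hirsch3}\int\left[\omega^0d(x\|x_\theta)+\omega^1d(x\|\hat x_\theta)\right]\dif\theta&\leq\sum_{j,l=1}^3m_{jl}c_j\bar c_l,\\
\nonumber m_{jl}&=e^{(k_j+k_l)/2}\frac{u_{jl}}{\sinh u_{jl}}-u_{jl}\coth u_{jl}-\frac{k_j+k_l}{2}.
\end{align}
We have $m_{jj}=e^{k_j}-1-k_j$. Also $m_{j3}=0$ for every $j$, because $e^u-\cosh u=\sinh u$. Thus the local oscillator drops out of the right side of \eqref{eq:hirsch3}.

It remains to bound the $\omega^0$ term from below. We have
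\begin{align*}
d(x\|x_\theta)\geq\left(\sqrt x-\sqrt{x_\theta}\right)^2\geq\frac{(x_\theta-x)^2}{4(|y|+|w|+|b|)^2},
\end{align*}
and
\begin{align*}
x_\theta-x=2\re\left[w\bar y\left(e^{i(k_2-k_1)\theta/2}-1\right)+w\bar b\left(e^{ik_2\theta/2}-1\right)+b\bar y\left(e^{-ik_1\theta/2}-1\right)\right].
\end{align*}
For distinct $u>0$, the functions $\cos u\theta-1$ and $\sin u\theta$ are linearly independent on $[0,1]$. Hence $\int_0^1(x_\theta-x)^2\dif\theta$ is at least a positive constant times the sum of the squared moduli of the coefficients of the distinct frequencies.

The first frequency exceeds the other two and contributes $|y|^2|w|^2$. If the other two differ, they contribute $|b|^2(|y|^2+|w|^2)$. If they coincide, they contribute $|w\bar b+b\bar y|^2$. Both quantities are at least $|b|^2(|y|-|w|)^2$. Since $\omega^0$ is bounded away from zero on $(0,1]$, the lemma follows.
\end{IEEEproof}

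\subsection{Dark and bright modes carry little information}
\begin{lemma}
\label{lem:flash}
For every $\delta>0$ there are constants $0<a_1<a_2<\infty$ and $K<\infty$, depending only on $\delta$ and $N$, such that
\begin{align}
\label{eq:flash}\tfrac1nI(\alpha;R|S)\leq\delta+K\left\langle\mathbf{1}\{a_1\leq|y|\leq a_2\}\right\rangle.
\end{align}
\end{lemma}
\begin{IEEEproof}
Set $\kappa=4N/\delta$ and $\epsilon=\delta/8$. Apply Lemma \ref{lem:genie} with $U=(\alpha+\sqrt\kappa\xi,\nu)$, where $\xi\sim\CN(0,I)$ is independent of everything else. Let $\mu$ be the product of $\CN(0,\kappa I)$ and the law of $\nu$. The first term of \eqref{eq:genie} is at most $nN/\kappa=n\delta/4$.

From $U$ we can compute $w_t$ and $\tilde y_t=y_t+\sqrt\kappa z_t$, where $z_t=v_t^\dagger\xi/|v_t|$. Given $(\alpha,\nu,S,R)$, the variable $z_t$ is $\CN(0,1)$. For a threshold $r$, use
\begin{align*}
\hat y=\tilde y\,\mathbf{1}\{|\tilde y|>r\},\qquad\hat\lambda=|v|^2\left(|\hat y+w+b|^2+\epsilon\right).
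\end{align*}
By Lemma \ref{lem:elem}, $d(\lambda\|\hat\lambda)\leq|v|^2[\psi(|y-\hat y|^2)+2\epsilon]$, where $\psi(u)=u\log_+(u/\epsilon)+18u$ is increasing.

Choose $r$ so that $\E[\psi(\kappa|z|^2)\mathbf{1}\{\sqrt\kappa|z|>r/2\}]\leq\delta/8$. Then choose $0<a_1\leq r/2$ so that $\psi(a_1^2)\leq\delta/8$. Suppose that $|y|<a_1$. If $\sqrt\kappa|z|\leq r/2$, then $\hat y=0$. Otherwise $|y-\hat y|\leq\sqrt\kappa|z|$. The average of $\psi(|y-\hat y|^2)+2\epsilon$ over $z$ is therefore at most $\delta/2$.

For any $y$ we have $|y-\hat y|\leq r+\sqrt\kappa|z|$. So the same average is always at most $K=2\epsilon+\E\psi((r+\sqrt\kappa|z|)^2)<\infty$. Finally, \eqref{eq:moments} gives $\langle\mathbf{1}\{|y|>a_2\}\rangle\leq N/a_2^2$. Choosing $a_2>a_1$ with $KN/a_2^2\leq\delta/4$ proves \eqref{eq:flash}.
\end{IEEEproof}

\subsection{The receiver cannot localize the noise}
\begin{lemma}
\label{lem:density}
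Let $\NT>0$ and $v_t\neq0$. Given $\alpha$, $S$, and the clicks before time $t$, the variable $w_t$ has a density on $\mathbb{C}$ that is bounded by $(1+1/\NT)/\pi$.
\end{lemma}
\begin{IEEEproof}
The conditional density of $\nu$ is proportional to
\begin{align*}
\exp\left[-\frac{|\nu|^2}{\NT}-\int_0^t|v_s^\dagger(\alpha+\nu)+\beta_s|^2\dif s\right]\prod_{t_j<t}|v_{t_j}^\dagger(\alpha+\nu)+\beta_{t_j}|^2.
\end{align*}
Condition also on the component of $\nu$ orthogonal to $v_t$. As a function of $w=w_t$, the density is then $|G(w)|^2e^{-\gamma|w|^2}$, where $G$ is entire. By \eqref{eq:frame},
\begin{align*}
\gamma=\frac1\NT+\int_0^t\frac{|v_s^\dagger v_t|^2}{|v_t|^2}\dif s\leq\frac1\NT+1.
\end{align*}
For fixed $w$, the function $z\mapsto|G(w+z)e^{-\gamma\bar wz}|^2$ is subharmonic. Averaging it against the density $\frac\gamma\pi e^{-\gamma|z|^2}$ gives
\begin{align*}
|G(w)|^2e^{-\gamma|w|^2}\leq\frac\gamma\pi\int_{\mathbb{C}}|G(z)|^2e^{-\gamma|z|^2}\dif^2z=\frac\gamma\pi.
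\end{align*}
Averaging over the orthogonal component preserves this bound.
\end{IEEEproof}

\subsection{The gap}
\begin{theorem}[Converse]
\label{th:gap}
For every $N>0$ and $\NT\geq0$ there is $\Delta=\Delta(N,\NT)>0$ such that
\begin{align}
I(\alpha;R|S)\leq n(\chi-\Delta)
\end{align}
for every $n$, every coherent state code, and every semiclassical receiver. Consequently, $\Csc\leq\chi-\Delta$.
\end{theorem}
\begin{IEEEproof}
Apply Lemma \ref{lem:flash} with $\delta=\chi/4$, and let $\mathcal{M}$ be the event $a_1\leq|y|\leq a_2$. If $I(\alpha;R|S)\leq n\chi/2$, there is nothing to prove. So we assume that
\begin{align}
\label{eq:tau}\langle\mathbf{1}_{\mathcal{M}}\rangle\geq\tau,\qquad\text{where }\tau=\frac{\chi}{4K}.
\end{align}
Set $q_0=\NT/(1+\NT)$, $q_1=(N+\NT)/(1+N+\NT)$, and $k_1=\log q_1<0$.

\subsubsection{Holevo bound with a remainder for $\NT>0$}
Let $k_2=\log(q_1/q_0)>0$. For fixed $\theta\in\mathbb{R}$, apply Lemma \ref{lem:genie} with
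\begin{align*}
U=e^{k_1(1+i\theta)/2}\alpha+e^{k_2(1+i\theta)/2}\nu,\qquad\mu=\CN(0,(N+\NT)I),\qquad\hat\lambda=|v^\dagger U+\beta|^2.
\end{align*}
Given $(\alpha,S)$, the vector $U$ is Gaussian with covariance $e^{k_2}\NT I=q_1(1+\NT)I$. Since
\begin{align}
\label{eq:energy}e^{k_1}N+e^{k_2}\NT=q_1(1+N+\NT)=N+\NT,
\end{align}
the formula for the relative entropy of two Gaussians gives
\begin{align}
\label{eq:first}\tfrac1n\E D(P_{U|\alpha,S}\|\mu)\leq\log\frac{N+\NT}{q_1(1+\NT)}=\log\frac{1+N+\NT}{1+\NT}.
\end{align}

In the notation of Lemma \ref{lem:interp}, $\lambda=|v|^2|F(0)|^2$ and $\hat\lambda=|v|^2|F(1+i\theta)|^2$. Average \eqref{eq:genie} over $\theta$ with density $\omega^1$. By \eqref{eq:interp} and \eqref{eq:moments},
\begin{align*}
\tfrac1nI(\alpha;R|S)\leq\log\frac{1+N+\NT}{1+\NT}+m_1N+m_2\NT-\langle\sigma\rangle.
\end{align*}
By \eqref{eq:energy}, $m_1N+m_2\NT=-(N+\NT)\log q_1+\NT\log q_0$. Since $g(x)=\log(1+x)-x\log\frac{x}{1+x}$, we obtain
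\begin{align}
\label{eq:remainder}\tfrac1nI(\alpha;R|S)\leq\chi-\langle\sigma\rangle.
\end{align}

\subsubsection{Size of the remainder for $\NT>0$}
On $\mathcal{M}$, the set of $w$ with $|w|<\epsilon$ or $\big||w|-|y|\big|<\epsilon$ has area at most $\pi(5\epsilon^2+4\epsilon a_2)$. By Lemma \ref{lem:density}, we can fix $\epsilon>0$ so that this set has conditional probability at most $1/4$. By \eqref{eq:moments}, we can fix $a_3$ so that $\langle\mathbf{1}\{|w|>a_3\}\rangle\leq\tau/4$. Thus the event
\begin{align*}
\mathcal{G}=\mathcal{M}\cap\left\{\epsilon\leq|w|\leq a_3,\ \big||w|-|y|\big|\geq\epsilon\right\}
\end{align*}
satisfies $\langle\mathbf{1}_{\mathcal{G}}\rangle\geq\tau/2$. On $\mathcal{G}$, \eqref{eq:sigma} gives
\begin{align*}
\sigma\geq\inf_{u\geq0}\frac{c\epsilon^2(a_1^2+u^2)}{(a_2+a_3+u)^2}=:\sigma_0>0.
\end{align*}
Hence \eqref{eq:remainder} proves the claim with $\Delta=\min(\chi/2,\sigma_0\tau/2)$.

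\subsubsection{Holevo bound with a remainder for $\NT=0$}
We now supply the noise ourselves. Take $U=e^{k_1(1+i\theta)/2}\alpha+\sqrt{q_1}\xi$ with an independent $\xi\sim\CN(0,I)$, and keep $\mu$ and $\hat\lambda$ as above. The bound \eqref{eq:first} still holds.

Let $z\sim\CN(0,1)$ and $\zeta\neq0$. Jensen's formula gives
\begin{align}
\label{eq:E1}\E\log|\zeta+\sqrt{q_1}z|^2=\E\log\max\left(|\zeta|^2,q_1|z|^2\right)=\log|\zeta|^2+E_1(|\zeta|^2/q_1),
\end{align}
where $E_1(u)=\int_u^\infty e^{-s}\dif s/s$ is positive and decreasing. (Gaussian averages of logarithms of linear forms are used in a related way to bound permanents \cite{AGOS}.)

Use Lemma \ref{lem:interp} with $w=0$ and $k_2=1$, and put $\zeta=F(1+i\theta)$ and $x=|y+b|^2$. Unless $y=b=0$, we have $\zeta\neq0$ for almost every $\theta$. Also $|\zeta|\leq|y|+|b|$. By \eqref{eq:E1}, the average of $d(\lambda\|\hat\lambda)/|v|^2$ over $\xi$ is
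\begin{align*}
d\left(x\,\middle\|\,|\zeta|^2\right)+q_1-xE_1(|\zeta|^2/q_1),
\end{align*}
where the last term is zero if $x=0$. Average over $\theta$ as before. Since $m_1N+q_1=-N\log q_1$, we obtain
\begin{align}
\label{eq:remainder0}\tfrac1nI(\alpha;R|S)\leq\chi-\langle\sigma'\rangle,\qquad\sigma'=\frac{c|y|^2|b|^2}{(|y|+|b|)^2}+|y+b|^2E_1\left(\frac{(|y|+|b|)^2}{q_1}\right).
\end{align}

\subsubsection{Size of the remainder for $\NT=0$}
On $\mathcal{M}$, if $|b|\geq|y|/2$, the first term of $\sigma'$ is at least $ca_1^2/9$. Otherwise the second term is at least $\frac14a_1^2E_1(9a_2^2/(4q_1))$. Let $\sigma_0>0$ be the smaller of these two numbers. Then \eqref{eq:tau} and \eqref{eq:remainder0} prove the claim with $\Delta=\min(\chi/2,\sigma_0\tau)$.

In both cases $\Delta$ depends only on $N$ and $\NT$. The bound on $\Csc$ follows from \eqref{eq:fano}.
\end{IEEEproof}

\section{Semiclassical capacity at low photon number}
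\label{sec:low}
With direct detection, the term $-N\log\log\frac1N$ comes from a trade-off \cite{WW}. Weak pulses have few possible positions, so a click reveals less. Strong pulses waste the light that is left after the first click. We show that every semiclassical receiver faces this trade-off, even though it need not tap the same mode twice.

\begin{theorem}
\label{th:low}
Let $\NT=0$, $0<N<1$, and $L=\log(1/N)$. Then
\begin{align}
\label{eq:lowub}\Csc\leq N(L-\log L+44).
\end{align}
Pulse position modulation with direct detection achieves $N(L-\log L-\frac12-o(1))$ as $N\to0$.
\end{theorem}
\begin{IEEEproof}
For achievability, send one pulse of received energy $mN$ in one of $m=\lfloor1/(NL)\rfloor$ modes. Photon counting induces an $m$-ary erasure channel. Its capacity per mode is
\begin{align*}
\frac{(1-e^{-mN})\log m}{m}\geq N\left(1-\frac1{2L}\right)\log m=N\left(L-\log L-\tfrac12-o(1)\right).
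\end{align*}

For the converse, we split each tap into a fresh part and a part that earlier clicks have exposed. The exposed part will be cheap to predict. The splitting is a device of the proof and does not change the receiver.

\subsubsection{Splitting the taps}
Let $A_t=I-\int_0^tv_sv_s^\dagger\dif s$, so that $0\leq A_t\leq I$. We construct a piecewise constant, left-continuous matrix process $\Pi_t$ with $\Pi_0=I$. Define
\begin{align}
B=\Pi A\Pi^\dagger,\qquad f=\Pi v,\qquad h=v-f,\qquad\rho=|f|^2.
\end{align}
While $\Pi$ is constant, $\dif B/\dif t=-ff^\dagger$. For $0<\kappa<1$, let $r_\kappa=f^\dagger B(B+\kappa I)^{-2}f$. Since $\int_0^1u(u+\kappa)^{-2}\dif\kappa\leq1$ for $u\geq0$, we have $\int_0^1r_\kappa\dif\kappa\leq\rho$.

At each click, we \emph{mark} the click with a parameter in $\dif\kappa$ with probability
\begin{align}
\label{eq:mark}\frac{Nr_\kappa\dif\kappa}{|\beta|^2+N\rho}.
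\end{align}
The total probability is at most one, and we take it to be zero if $\rho=0$. The marking uses independent coins, which we add to $S$. This does not change $I(\alpha;R|S)$.

The matrix $\Pi$ changes only at marked clicks, according to
\begin{align}
\label{eq:update}\Pi\mapsto(I-Bpp^\dagger)\Pi,\qquad p=\frac{(B+\kappa I)^{-1}f}{\sqrt{r_\kappa}}.
\end{align}
Since $p^\dagger Bp=1$, this maps $B$ to $B-Bpp^\dagger B$. Thus $B_t$ is positive semidefinite and nonincreasing, with $B_0=I$. Taking traces gives $\int\rho\dif t\leq n$ for every record.

\subsubsection{Energy balances}
Define
\begin{gather*}
Y=f^\dagger\alpha,\qquad H=h^\dagger\alpha,\qquad Y_\kappa=f^\dagger B(B+\kappa I)^{-1}\alpha,\\
\ell=|Y|^2,\qquad\bar\ell=\int_0^1|Y_\kappa|^2\dif\kappa,\qquad\Gamma=\int_0^1\frac{|Y-Y_\kappa|^2}{\kappa}\dif\kappa,\qquad J=\frac{N\lambda\bar\ell}{|\beta|^2+N\rho},
\end{gather*}
with $J=0$ if $\rho=0$. We follow three nonnegative quantities through time.

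First, $\alpha^\dagger B\alpha$ starts at $|\alpha|^2$ and decreases at rate $\ell$ between marks. At a mark it drops by $|Y_\kappa|^2/r_\kappa$. Clicks occur at rate $\lambda$, so by \eqref{eq:mark} the mean rate of these drops is $J$. Therefore
\begin{align}
\label{eq:bal1}\E\int(\ell+J)\dif t\leq nN.
\end{align}
Since $H=v^\dagger\alpha-Y$, this and \eqref{eq:frame} also give $\E\int|H|^2\dif t\leq4nN$.

Second, consider $\int_0^1\alpha^\dagger B(B+\kappa I)^{-1}\alpha\dif\kappa$, which starts at $|\alpha|^2\log2$. The matrix $B(B+\kappa I)^{-1}=I-\kappa(B+\kappa I)^{-1}$ is monotone in $B$, so marks do not increase this quantity. Between marks it decreases at rate $\int_0^1\kappa|f^\dagger(B+\kappa I)^{-1}\alpha|^2\dif\kappa=\Gamma$. Therefore
\begin{align}
\label{eq:bal2}\E\int\Gamma\dif t\leq nN\log2.
\end{align}

Third, consider the squared Hilbert--Schmidt norm $\|(I-\Pi)A^{1/2}\|_2^2$. It starts at zero and decreases at rate $|h|^2$ between marks. At a mark, $e=A^{1/2}\Pi^\dagger p$ is a unit vector, and \eqref{eq:update} maps $\Pi A^{1/2}$ to $\Pi A^{1/2}(I-ee^\dagger)$. Hence
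\begin{align*}
(I-\Pi)A^{1/2}\mapsto(I-\Pi)A^{1/2}(I-ee^\dagger)+A^{1/2}ee^\dagger.
\end{align*}
The two terms are orthogonal, so the squared norm grows by at most one. Thus $\int|h|^2\dif t$ is at most the number of marks. Since $\lambda\leq2|v^\dagger\alpha|^2+2|\beta|^2$, marks occur at rate at most $2|v^\dagger\alpha|^2+2N\rho$. Therefore
\begin{align}
\label{eq:bal3}\E\int|h|^2\dif t\leq4nN.
\end{align}

\subsubsection{Predicting the clicks}
Apply Lemma \ref{lem:genie} with $U=\alpha+\xi$, where $\xi\sim\CN(0,I)$ is independent of everything else, and with
\begin{align*}
\mu=\CN(0,I),\qquad\hat\lambda=|\beta+h^\dagger U|^2+|h^\dagger U|^2+N\rho.
\end{align*}
This predictor is admissible because $\int|h|^2\dif t\leq2\int(|v|^2+\rho)\dif t\leq4n$ for every record. The first term of \eqref{eq:genie} is at most $nN$.

Let $\bar\lambda=|\beta+H|^2+|H|^2+N\rho$. The average of $\hat\lambda$ over $\xi$ is $\bar\lambda+2|h|^2$. The average of $\log\hat\lambda$ is at least $\log\bar\lambda$, because $z\mapsto\log(|\beta+z|^2+|z|^2+N\rho)$ is subharmonic. Since $\lambda=|Y+(\beta+H)|^2$, Lemma \ref{lem:elem} gives
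\begin{align}
\label{eq:cost}\E_\xi\,d(\lambda\|\hat\lambda)\leq\ell\log_+\frac{\ell}{\bar\lambda}+18\ell+2|H|^2+2N\rho+2|h|^2.
\end{align}
(If $\bar\lambda=0$, then $\ell=\lambda=0$, and \eqref{eq:cost} holds without its first term.)

\subsubsection{The trade-off}
Put $\Lambda=L-\log L$, and note that $\Lambda\geq L/2>0$. We claim that
\begin{align}
\label{eq:trade}\ell\log_+\frac\ell{\bar\lambda}\leq\Lambda(\ell+J)+4\ell+4\Gamma.
\end{align}
This is immediate if $\ell\leq4\bar\lambda$, so suppose that $\ell>4\bar\lambda$. Then $|\beta+H|<|Y|/2$, and hence $\lambda\geq\ell/4$. Also $|\beta|^2+N\rho\leq2\bar\lambda$. It follows that
\begin{align}
\label{eq:J}J\geq\frac{N\ell\bar\ell}{8\bar\lambda}.
\end{align}

Next we compare $\bar\ell$ with $\ell$. Let $\mathcal{B}$ be the set of $\kappa\in(0,1)$ with $|Y_\kappa|<|Y|/2$, and let $|\mathcal{B}|$ be its length. On $\mathcal{B}$ we have $|Y-Y_\kappa|^2\geq\ell/4$. Since $1/\kappa$ is decreasing,
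\begin{align*}
\log\frac1{1-|\mathcal{B}|}\leq\int_{\mathcal{B}}\frac{\dif\kappa}\kappa\leq\frac{4\Gamma}\ell,\qquad\text{so}\qquad\bar\ell\geq\frac\ell4e^{-4\Gamma/\ell}.
\end{align*}
Combine this with \eqref{eq:J}, and use $\log u\leq\Lambda u-1-\log\Lambda$ at $u=J/\ell$:
\begin{align*}
\log\frac\ell{\bar\lambda}\leq L+\log\frac J\ell+\log32+\frac{4\Gamma}\ell\leq L-\log\Lambda+\log32-1+\frac{\Lambda J+4\Gamma}{\ell}.
\end{align*}
Since $L-\log\Lambda\leq\Lambda+\log2$ and $\log64-1<4$, this proves \eqref{eq:trade}.

Finally, insert \eqref{eq:cost} and \eqref{eq:trade} into \eqref{eq:genie}, and apply the energy balances \eqref{eq:bal1}--\eqref{eq:bal3}:
\begin{align*}
I(\alpha;R|S)\leq nN\left(1+\Lambda+22+4\log2+8+2+8\right)\leq nN(\Lambda+44).
\end{align*}
Together with \eqref{eq:fano}, this proves \eqref{eq:lowub}.
\end{IEEEproof}

The bound \eqref{eq:lowub} also holds for $\NT>0$, since we may add $\nu$ to $S$ and $v^\dagger\nu$ to $\beta$. We have not optimized the constant $44$.

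\section{Covert communication with a semiclassical receiver}
\label{sec:covert}
Now let $0<\eta<1$ and $\nB>0$, and give the other output of the beamsplitter to an adversary, Willie. A code is $\delta$-covert if the quantum relative entropy of his $n$-mode state with respect to the thermal state that he sees when Alice is silent is at most $\delta$. With arbitrary quantum transmitters and receivers and a shared classical secret, the optimal message size is $\log M=(1+o(1))c_{\rm cov}c_{\rm rel}\sqrt{\delta n}$, where \cite{BGGB,GBB}
\begin{align}
c_{\rm cov}=\frac{\sqrt{2\eta\nB(1+\eta\nB)}}{1-\eta},\qquad c_{\rm rel}=\eta\log\left(1+\frac1\NT\right).
\end{align}
We use one further result from \cite[Sec.~IV-C]{BGGB}. If Alice sends a uniformly random quadrature phase shift keying (QPSK) coherent state with mean photon number $\nS$, then Willie's relative entropy for that mode is
\begin{align}
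\label{eq:qpsk}\nS^2/c_{\rm cov}^2+o(\nS^2).
\end{align}

Photon counting is efficient for bright pulses in thermal noise (cf.~\cite{DPW}), whereas covertness favors weak light spread over all the modes. Guha's interferometric receiver \cite{Guha} converts one format into the other, and secret QPSK phases hide the structure that it needs. Pulse position modulation was used for covert communication over classical channels in \cite{BG}.

\begin{theorem}
\label{th:covert}
For every $\delta>0$ there are $\delta$-covert coherent state codes with $P_{\rm e}\to0$ and $\log M=(1-o(1))c_{\rm cov}c_{\rm rel}\sqrt{\delta n}$. Their receiver consists of phase shifters, a fixed interferometer, photon counters, and a classical Reed--Solomon decoder.
\end{theorem}
\begin{IEEEproof}
Fix $0<\gamma<1$. Set $\nS=(1-\gamma)c_{\rm cov}\sqrt{\delta/n}$, $N=\eta\nS$, and $s=\log(1+1/\NT)$. Let $m\geq3$ be the smallest prime with $mNs\geq(1+\gamma)\log m$. By the prime number theorem, the ratio of the two sides tends to one, and $m$ has order $\sqrt n\log n$.

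Divide the modes into $k=\lfloor n/m\rfloor$ frames of $m$ modes, leaving the rest in vacuum. For large $n$ we have $k\leq m$, so Alice can use a Reed--Solomon code over $\mathbb{F}_m$ of length $k$ and dimension $\lfloor(1-\gamma)k\rfloor$. To send the symbol $j$, she gives mode $l$ of the frame the amplitude $\sqrt{\nS}\,e^{2\pi ijl/m}\,i^{r}$. The secret $r\in\{0,1,2,3\}$ is uniform and is drawn independently for every mode.

Given the message, Willie's state on the used modes is a product of phase-rotated QPSK mixtures. Phase rotations leave the thermal state unchanged. By \eqref{eq:qpsk}, his relative entropy is at most $(1-\gamma)^2\delta(1+o(1))$. By convexity, the same holds after averaging over the message. The code is therefore $\delta$-covert for large $n$.

Bob removes the secret phases, applies the $m$-port Fourier interferometer to each frame, and counts photons. Port $j$ carries a displaced thermal state with signal energy $mN\to\infty$, and the other ports carry thermal states. He declares the port whose count reaches $\vartheta=mN/(1+\gamma/2)$, if there is exactly one such port.

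The count at port $j$ has mean at least $mN$ and variance $mN(1+2\NT)+\NT(1+\NT)$. By Chebyshev's inequality, it reaches $\vartheta$ with probability tending to one. The other counts are geometric, so the probability that any of them reaches $\vartheta$ is at most
\begin{align*}
me^{-s\vartheta}\leq m^{1-(1+\gamma)/(1+\gamma/2)}\to0.
\end{align*}
Thus the symbol error probability vanishes. The Reed--Solomon code corrects $\lfloor\gamma k/2\rfloor$ errors, so $P_{\rm e}\to0$ by Markov's inequality. The message size is
\begin{align*}
\log M=\lfloor(1-\gamma)k\rfloor\log m=(1+o(1))\frac{(1-\gamma)^2}{1+\gamma}c_{\rm cov}c_{\rm rel}\sqrt{\delta n}.
\end{align*}
Letting $\gamma\to0$ slowly with $n$ completes the proof.
\end{IEEEproof}

This is consistent with Theorem \ref{th:gap}. At fixed $\NT>0$, the gap is positive for every $N>0$, but it is $o(N)$ as $N\to0$.

\section{Conclusion}
We have shown that laser light, linear optics, photon counting, and feedback do not suffice to reach the Holevo capacity of the lossy thermal noise bosonic channel, at any power or noise level. On the pure-loss channel at low power, the most general such receiver gains only $\mathcal{O}(1)$ nats per photon over direct detection. In the covert regime, a simple semiclassical receiver is optimal to first order.

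The converse relies on both ends of the link using classical light. On a lossless channel, number states and photon counting achieve $g(N)$. At the receiver, adding single-photon sources makes linear optics with feedback universal for quantum computation \cite{KLM}. How the rate grows with the amount of non-classical light available to the receiver is an interesting question.

Other questions remain as well. The constant $\Delta$ from our proof is small, and we do not claim that it reflects the true gap at moderate power. In particular, we do not know whether the gap stays bounded away from zero as $N\to\infty$. The $\mathcal{O}(N)$ term in \eqref{eq:low} is also undetermined. Finally, our results concern communication rates. They do not settle the minimum error probability with which a semiclassical receiver can distinguish two displaced thermal states, which is the single-shot form of the question raised in \cite{BGGB}.

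\end{document}
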